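\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal bounds on the normalization correction\\ to particle--antiparticle asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normalizing $B^0$ and $\overline B{}^0$ rates to the semileptonic yields shifts their asymmetries, and the shift equals the asymmetry of the two mean lifetimes. We find how large CPT and unitarity allow it to be. For any effective Hamiltonian with $d$ complex masses, the mean lifetimes of a state and its CPT conjugate differ by at most the factor $\cot^2(\pi/4d)$. For a neutral meson and its antiparticle the factor is 3, and we obtain this bound and a formula for the shift without the Weisskopf--Wigner approximation. Both factors are optimal.
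\end{abstract}

\maketitle

\section{Introduction}

CPT invariance gives an unmixed particle the same lifetime as its antiparticle \cite{LZ,LOY}. Yoon \cite{Yoon} stressed that, with mixing, the time-integrated yields of a neutral meson $P^0$ and of $\overline P{}^0$ can differ even if CPT holds. He found that normalizing to these yields shifts the $B^0$ asymmetries by $s\simeq\im\delta_B+0.7\re\epsilon_B$, to first order in the CPT and CP parameters. His calculation uses two states and the Weisskopf--Wigner (WW) approximation.

Two-state WW rates are known to all orders in these parameters \cite{Kostelecky}. Unitarity bounds the overlap of the mass eigenstates \cite{LW,BS}, and related bounds were derived in Refs.~\cite{BergerSehgal,Wiersig}. CP violation is resonantly enhanced when the effective Hamiltonian takes the Jordan form \cite{Pilaftsis,KMPP}. Liu and Segr\`e \cite{LiuSegre} studied integrated rate differences for many mixed states, and exact two-state evolution was studied in Refs.~\cite{Sachs,CS,Azimov}. We know of no earlier bound on the ratio of the mean lifetimes for many states, or beyond the WW approximation.

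We determine the optimal bound in both settings. Let $\tau$ and $\overline\tau$ be the mean lifetimes of a state and its CPT conjugate, so that $s=(\overline\tau-\tau)/(\overline\tau+\tau)$. For any number of mixed states and decay channels, with $d$ complex masses, we prove
\begin{equation}
\tan^2\frac{\pi}{4d}\le\frac{\overline\tau}{\tau}\le\cot^2\frac{\pi}{4d},
\qquad\text{equivalently}\qquad |s|\le\cos\frac{\pi}{2d}.
\label{main}
\end{equation}
The case $d=1$ is the usual equality of lifetimes. For the $P^0$--$\overline P{}^0$ system we prove $|s|\le1/2$ in any unitary CPT-invariant theory. We then return to the $B^0$ asymmetries.

\section{The normalization of mixed states}
\label{sec:general}

Let $n$ states evolve with $H=M-\frac i2\Gamma$. Here $M$ is Hermitian and $\Gamma=\sum_f a_fa_f^\dagger$, and an initial state $\psi$ decays to $f$ at the rate $P_f(t)=|a_f^\dagger e^{-iHt}\psi|^2$. We assume that every state decays, so the eigenvalues of $H$ have negative imaginary parts. We define $d$ as the degree of the minimal polynomial $\mu$ of $H$. Thus $d\le n$, and for diagonalizable $H$ it is the number of distinct complex masses.

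Suppose that rates are divided by the yield of some set of channels,
\begin{equation}
N=\psi^\dagger X\psi,\qquad X=\int_0^\infty dt\,e^{iH^\dagger t}\,W e^{-iHt},
\label{yield}
\end{equation}
where $W$ is the sum of $a_fa_f^\dagger$ over that set. Let $\overline N$ be the yield for the antiparticle. An asymmetry $A=(\overline P-P)/(\overline P+P)$ then becomes
\begin{equation}
A'=\frac{\overline P/\overline N-P/N}{\overline P/\overline N+P/N}=\frac{A-s}{1-sA},
\qquad s=\frac{\overline N-N}{\overline N+N}.
\label{shift}
\end{equation}

Reference \cite{Yoon} considers three normalizations. The first uses all channels, $W=\Gamma$. Integrating the time derivatives of $e^{iH^\dagger t}e^{-iHt}$ and $e^{-iHt}e^{iH^\dagger t}$ gives the standard unitarity relations
\begin{equation}
\int_0^\infty dt\,e^{iH^\dagger t}\,\Gamma e^{-iHt}
=\int_0^\infty dt\,e^{-iHt}\,\Gamma e^{iH^\dagger t}=1 .
\label{unit}
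\end{equation}
The total yields are therefore equal with or without CPT, contrary to the suggestion of Ref.~\cite{Yoon}, and there is no shift.

The second normalization uses a flavor-specific channel and its conjugate, with amplitudes of equal modulus. Then $W$ is a multiple of the unit matrix. For any such $W$ the yield is proportional to the mean lifetime,
\begin{equation}
\tau=\int_0^\infty dt\,\|e^{-iHt}\psi\|^2=\int_0^\infty dt\;t\sum_fP_f(t).
\label{tau}
\end{equation}
The third normalization uses some other channel and is treated in Sec.~\ref{sec:B}.

CPT is an antiunitary operator $\Theta$ that commutes with $M$ and $\Gamma$. Since $\Theta^{-1}e^{-iHt}\Theta=e^{iH^\dagger t}$, the mean lifetime of $\Theta\psi$ is
\begin{equation}
\overline\tau=\int_0^\infty dt\,\|e^{iH^\dagger t}\psi\|^2 .
\label{taubar}
\end{equation}
We now prove Eq.~(\ref{main}) as an inequality between the quadratic forms (\ref{tau}) and (\ref{taubar}), so $\psi\neq0$ need not be normalized. Replacing $M$ by $-M$ exchanges the two forms and preserves $d$. It is therefore enough to prove the upper bound.

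\emph{Reduction to one channel.}
We use the shift model of a dissipative evolution \cite{NF}. Let $\mathcal F\subset L^2(0,\infty)$ be the $d$-dimensional space of solutions of $\mu(i\partial_t)\varphi=0$, and let $h=i\partial_t$ act on it. The eigenvalues of $h$ are those of $H$, and $e^{-iht}\varphi=\varphi(\,\cdot+t)$. Moreover
\begin{equation}
\langle\varphi,\,i(h-h^\dagger)\varphi\rangle=-2\re\langle\varphi,\partial_t\varphi\rangle=|\varphi(0)|^2 .
\end{equation}
So $h$ has the rank-one decay matrix $cc^\dagger$, where $c\in\mathcal F$ is defined by $\langle c,\varphi\rangle=\varphi(0)$.

By diagonalizing $\Gamma$ we may take the sum over $f$ to be finite. Each amplitude $\varphi_f(t)=a_f^\dagger e^{-iHt}\psi$ lies in $\mathcal F$. By Eq.~(\ref{unit}), the map $V:\psi\mapsto(\varphi_f)_f$ is an isometry. It obeys $Ve^{-iHt}=(\oplus_f e^{-iht})V$. Multiplying by $V^\dagger$ on the left and taking the adjoint gives $e^{iH^\dagger t}=V^\dagger(\oplus_fe^{ih^\dagger t})V$. Since $V^\dagger$ is a contraction,
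\begin{equation}
\tau(\psi)=\sum_f\tau_h(\varphi_f),\qquad
\overline\tau(\psi)\le\sum_f\overline\tau_h(\varphi_f),
\end{equation}
where the subscript means that $h$ replaces $H$. It thus suffices to treat $n=d$ and $\Gamma=cc^\dagger$.

\emph{The lifetimes as matrix norms.}
Choose an orthonormal eigenbasis of $M$, with phases that make $c$ real. Then $H$ is symmetric and $H^\dagger=H^*$, where the star denotes complex conjugation. By Eq.~(\ref{unit}) the vectors $e^{-iHt}c$ span $\mathbb C^d$, and so do the vectors $e^{iH^\dagger t}c$. Hence there are a polynomial $K$ in $H$ and a polynomial $L$ in $H^\dagger$ such that
\begin{equation}
Kc=Lc=\psi .
\end{equation}
Both matrices are symmetric. We have $e^{-iHt}\psi=Ke^{-iHt}c$ and $e^{iH^\dagger t}\psi=Le^{iH^\dagger t}c$, so Eq.~(\ref{unit}) gives
\begin{equation}
\tau=\tr KK^\dagger=\sum_{k=1}^d\kappa_k^2,\qquad
\overline\tau=\tr LL^\dagger=\sum_{k=1}^d\ell_k^2 .
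\label{norms}
\end{equation}
Here $\kappa_1\ge\dots\ge\kappa_d$ are the singular values of $K$ in decreasing order, and $\ell_1\le\dots\le\ell_d$ are those of $L$ in increasing order.

\emph{Varying the energy.}
The link between $K$ and $L$ is the following property:
\begin{equation}
\text{every } r\in(0,\ell_d] \text{ is a singular value of } L-SK \text{ for some phase factor } S .
\label{sweep}
\end{equation}
To prove it, let $E$ be real and put
\begin{equation}
v=(E-H)^{-1}c,\qquad S=1-ic^\dagger v,\qquad y=v^\dagger\psi .
\end{equation}
The vectors $v$ are those of Clark's theory of rank-one perturbations \cite{Clark}. From $H^\dagger=H+icc^\dagger$ we get $(E-H^\dagger)v=Sc$, that is,
\begin{equation}
v=S(E-H^\dagger)^{-1}c=Sv^* .
\label{real}
\end{equation}
Since $v\ne0$, this shows that $|S|=1$. Next, $Kv=(E-H)^{-1}\psi$ and $Lv=S(E-H^\dagger)^{-1}\psi$. The resolvent identity reads $(E-H^\dagger)^{-1}-(E-H)^{-1}=ivv^\dagger$, and therefore
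\begin{equation}
(L-SK)\,v=iSy\,v .
\label{eigen}
\end{equation}
The matrix $L-SK$ is symmetric. The complex conjugate of Eq.~(\ref{eigen}), together with Eq.~(\ref{real}), then gives $(L-SK)^\dagger v=(iSy)^*v$. Hence $|y(E)|$ is a singular value of $L-S(E)K$.

The function $|y(E)|$ is continuous and vanishes at infinity, so it takes every value in $(0,y_{\max}]$, where $y_{\max}$ is its maximum. It remains to show that $\ell_d\le y_{\max}$. Plancherel's theorem and Eq.~(\ref{unit}) give $\int vv^\dagger\,dE/2\pi=1$. The matrix $Svv^\dagger=vv^T$ is analytic in the upper half plane and falls as $E^{-2}$, so its integral vanishes. Multiplying Eq.~(\ref{eigen}) by $v^\dagger$ on the right and integrating, we find
\begin{equation}
L=i\int\frac{dE}{2\pi}\,Sy\,vv^\dagger .
\end{equation}
For unit vectors $p$ and $q$, the Schwarz inequality now gives
\begin{equation}
|p^\dagger Lq|\le y_{\max}\int\frac{dE}{2\pi}\,|p^\dagger v|\,|v^\dagger q|\le y_{\max}.
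\end{equation}
This proves (\ref{sweep}).

\emph{Comparison of the singular values.}
Define the Hermitian $2d\times2d$ matrices
\begin{equation}
\mathcal L=\begin{pmatrix}0&L\\L^\dagger&0\end{pmatrix},\quad
\mathcal K_S=\begin{pmatrix}0&SK\\S^*K^\dagger&0\end{pmatrix},\quad
D=\begin{pmatrix}(KK^\dagger)^{1/2}&0\\0&(K^\dagger K)^{1/2}\end{pmatrix}.
\end{equation}
The eigenvalues of $\mathcal L$ are $\pm\ell_j$. Those of $D$ are the $\kappa_j$, each occurring twice. The singular value decomposition of $K$ shows that $-D\le\mathcal K_S\le D$ whenever $|S|=1$.

Write $\lambda_1\le\dots\le\lambda_{2d}$ for the ordered eigenvalues of a Hermitian matrix, and for $1\le j\le d$ set
\begin{equation}
\alpha_j=\lambda_{d+j}(\mathcal L-D),\qquad \beta_j=\lambda_{d+j}(\mathcal L+D).
\end{equation}
The $j$th smallest singular value of $L-SK$ is $\lambda_{d+j}(\mathcal L-\mathcal K_S)$. By the minimax principle it lies in $[\alpha_j,\beta_j]$ for every $S$, and so does $\ell_j$.

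Fix $k$ and let $0<r<\alpha_k$. Then $r<\ell_d$, so by (\ref{sweep}) $r$ lies in some interval $[\alpha_j,\beta_j]$. We must have $j<k$, because $\alpha_j\le r<\alpha_k$. The first $k-1$ intervals therefore cover $(0,\alpha_k)$, and
\begin{equation}
\alpha_k\le\sum_{j<k}(\beta_j-\alpha_j).
\end{equation}
This also holds, trivially, if $\alpha_k\le0$. Rearranging gives
\begin{equation}
\ell_k\le\sum_{j\le k}(\ell_j-\alpha_j)+\sum_{j<k}(\beta_j-\ell_j).
\label{cover}
\end{equation}
Conjugation by the block matrix $\operatorname{diag}(1,-1)$ takes $\mathcal L+D$ into $-(\mathcal L-D)$. Hence $\lambda_{d+1-j}(\mathcal L+D)=-\alpha_j$, while $\lambda_{d+1-j}(\mathcal L)=-\ell_j$. Equation (\ref{cover}) thus reads
\begin{equation}
\ell_k\le\sum_{i=d+1-k}^{d+k-1}\big[\lambda_i(\mathcal L+D)-\lambda_i(\mathcal L)\big].
\end{equation}

Lidskii's theorem \cite{Bhatia} states that, for Hermitian $\mathcal L$ and $D$, the sum of $\lambda_i(\mathcal L+D)-\lambda_i(\mathcal L)$ over any $m$ distinct indices is at most the sum of the $m$ largest eigenvalues of $D$. With $m=2k-1$ we obtain
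\begin{equation}
\ell_k\le2(\kappa_1+\dots+\kappa_{k-1})+\kappa_k,\qquad k=1,\dots,d .
\label{key}
\end{equation}
The closest result known to us is the bound on a transfer function by twice the sum of its Hankel singular values \cite{Glover}. It gives $y_{\max}\le2\sum_j\kappa_j$, and so the same bound for every $\ell_k$. The optimal constant requires the separate bounds (\ref{key}).

\emph{Summation.}
The last step is a known discrete Wirtinger inequality \cite{FTT,DS}, whose short proof we include. Put $u_0=0$, $u_k=\kappa_1+\dots+\kappa_k$, $\theta=\pi/4d$ and $w_k=\sin2k\theta$. For $2\le k\le d$,
\begin{equation}
2u_ku_{k-1}\le\frac{w_{k-1}}{w_k}\,u_k^2+\frac{w_k}{w_{k-1}}\,u_{k-1}^2 .
\end{equation}
We sum over $k$, using $w_0=0$, $w_{k-1}+w_{k+1}=2w_k\cos2\theta$ and $w_{d-1}/w_d=\cos2\theta$. The result is $\sum_{k=1}^d2u_ku_{k-1}\le\cos2\theta\sum_{k=1}^d(u_k^2+u_{k-1}^2)$, or
\begin{equation}
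\sum_{k=1}^d(u_k+u_{k-1})^2\le\cot^2\theta\,\sum_{k=1}^d(u_k-u_{k-1})^2 ,
\label{wirt}
\end{equation}
with equality for $u_k=w_k$. By Eqs.~(\ref{norms}) and (\ref{key}), the left side is at least $\overline\tau$ and the right side equals $\tau\cot^2\theta$. This completes the proof of Eq.~(\ref{main}).

\emph{Optimality.}
Take the one-channel Hamiltonian $h$ on the span of the functions $e_k(t)=e^{-\gamma_kt}$, $k=1,\dots,d$, with $\gamma_k=\Lambda^{-k}$ and $\Lambda\to\infty$. Choose the state
\begin{equation}
\varphi=\sum_kb_k\gamma_ke_k,\qquad b_k=w_k-w_{k-1}.
\end{equation}
Its decay amplitude at time $t$ is $\varphi(t)$, so
\begin{equation}
\tau=\int_0^\infty dt\;t\,|\varphi(t)|^2
=\sum_{j,k}\frac{b_jb_k\gamma_j\gamma_k}{(\gamma_j+\gamma_k)^2}
\longrightarrow\frac14\sum_k(w_k-w_{k-1})^2 .
\end{equation}
The operator $L^\dagger$ is a polynomial in $h$, so $L^\dagger e_k=\nu_ke_k$ for some $\nu_k$. Using $\langle c,e_k\rangle=1$ and $Lc=\varphi$, we find
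\begin{equation}
\nu_k=\langle\varphi,e_k\rangle=\sum_j\frac{b_j\gamma_j}{\gamma_j+\gamma_k}
\longrightarrow\frac{b_k}2+\sum_{j<k}b_j=\frac{w_k+w_{k-1}}2 .
\end{equation}
The triangular (Schur) form of $L^\dagger$ shows that $\overline\tau=\tr LL^\dagger\ge\sum_k|\nu_k|^2$. By the equality case of Eq.~(\ref{wirt}) and the upper bound already proved, $\overline\tau/\tau\to\cot^2(\pi/4d)$.

This ratio occurs for distinct particles and antiparticles. Take $d$ particles with Hamiltonian $h$, written in an orthonormal basis, and $d$ antiparticles with Hamiltonian $h^T$. The operator $\Theta(p,q)=(q^*,p^*)$ commutes with the mass and decay matrices of $h\oplus h^T$, which has $d$ complex masses. It maps the particle state $(\varphi,0)$ to the orthogonal state $(0,\varphi^*)$. Hence the constants in Eq.~(\ref{main}) cannot be improved for any $d$. The optimal factor is $3+2\sqrt2$ for $d=2$ and $7+4\sqrt3$ for $d=3$, and it grows as $16d^2/\pi^2$.

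\section{The exact normalization of neutral mesons}
\label{sec:exact}

A neutral meson system is more constrained, because the orthogonal conjugate states $|1\rangle=|P^0\rangle$ and $|2\rangle=|\overline P{}^0\rangle$ span the whole mixing space. Here the WW approximation can be dropped.

Let $\mathcal H$ be the full self-adjoint Hamiltonian, including the decay products, and let $U_{ij}(t)=\langle i|e^{-i\mathcal Ht}|j\rangle$. CPT invariance gives $U_{11}=U_{22}$. We assume only that the mean lifetimes
\begin{equation}
\tau=T_{11}+T_{21},\qquad\overline\tau=T_{22}+T_{12},\qquad
T_{ij}=\int_0^\infty dt\,|U_{ij}(t)|^2,
\end{equation}
are finite. Their asymmetry $s$ is the shift in Eq.~(\ref{shift}) whenever the flavor-specific rates are a common constant times $|U_{ij}|^2$, as is usually assumed. The statements about lifetimes do not need this identification.

Consider the full propagator \cite{Sachs,Azimov},
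\begin{equation}
G_{ij}(z)=\langle i|(z-\mathcal H)^{-1}|j\rangle=-i\int_0^\infty dt\,e^{izt}\,U_{ij}(t),\qquad \im z>0 .
\end{equation}
Its entries lie in the Hardy space $H^2$. They have boundary values $G_{ij}(E)$, with $T_{ij}=\int|G_{ij}(E)|^2dE/2\pi$. Its determinant therefore lies in $H^1$, and it is not identically zero because $zG(z)\to1$ as $z\to i\infty$. The boundary value of such a function is nonzero almost everywhere and has zero integral \cite{Duren}:
\begin{equation}
\int dE\,\det G(E)=0 .
\label{det}
\end{equation}

For almost every $E$ we can thus define Hermitian matrices $M(E)$ and $\Gamma(E)$ by
\begin{equation}
G(E)^{-1}=E-M(E)+\tfrac i2\Gamma(E).
\end{equation}
The spectral theorem gives $i(G-G^\dagger)\ge0$. Since $G^\dagger\Gamma G=i(G-G^\dagger)$, it follows that $\Gamma(E)\ge0$. CPT gives $M_{11}=M_{22}$ and $\Gamma_{11}=\Gamma_{22}\equiv\Gamma_0$ at each energy, so $|\Gamma_{12}|\le\Gamma_0$.

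Put $\xi=E-M_{11}(E)$ and define the positively weighted integral
\begin{equation}
\langle Y\rangle=\int\frac{dE}{2\pi}\,|\det G(E)|^2\,Y(E).
\end{equation}
Inverting the $2\times2$ matrix $G^{-1}$ gives
\begin{align}
T_{11}=T_{22}&=\big\langle\xi^2+\tfrac14\Gamma_0^2\big\rangle,\nonumber\\
T_{12}&=\big\langle|M_{12}|^2+\tfrac14|\Gamma_{12}|^2+\im(M_{12}^*\Gamma_{12})\big\rangle,\nonumber\\
T_{21}&=\big\langle|M_{12}|^2+\tfrac14|\Gamma_{12}|^2-\im(M_{12}^*\Gamma_{12})\big\rangle .
\end{align}
Each term is separately integrable, because $T_{11}$ and $T_{12}+T_{21}$ are finite. Now $\re\det G=|\det G|^2\re\det G^{-1}$, so the real part of Eq.~(\ref{det}) is the sum rule
\begin{equation}
\langle\xi^2\rangle=\big\langle\tfrac14\Gamma_0^2+|M_{12}|^2-\tfrac14|\Gamma_{12}|^2\big\rangle .
\end{equation}
It eliminates $\xi$ and gives $\tau+\overline\tau=\langle\Gamma_0^2+4|M_{12}|^2\rangle$. The exact shift is therefore
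\begin{equation}
s=\frac{2\,\langle\im(M_{12}^*\Gamma_{12})\rangle}{\langle\Gamma_0^2+4|M_{12}|^2\rangle}.
\label{exact}
\end{equation}
For constant $M$ and $\Gamma$ the weight cancels, and the result follows from the standard rates. Equation (\ref{exact}) shows that thresholds and nonexponential decay only replace the numerator and denominator by their weighted integrals.

Define $g^2=\langle|\Gamma_{12}|^2\rangle/\langle\Gamma_0^2\rangle\le1$. By the Schwarz inequality,
\begin{equation}
2\,|\langle\im(M_{12}^*\Gamma_{12})\rangle|
\le2g\,\langle|M_{12}|^2\rangle^{1/2}\langle\Gamma_0^2\rangle^{1/2}
\le\frac g2\,\langle\Gamma_0^2+4|M_{12}|^2\rangle .
\end{equation}
We conclude that
\begin{equation}
|s|\le\frac g2\le\frac12,\qquad\qquad\frac13\le\frac{\overline\tau}{\tau}\le3 .
\label{three}
\end{equation}

For every $g$, the value $s=g/2$ is reached by the constant matrices with $M_{12}=\Gamma_0/2$ and $\Gamma_{12}=ig\Gamma_0$. At $g=1$ this is a Jordan form of the kind studied in Ref.~\cite{Pilaftsis}, with $H_{21}=0$ and $H_{12}=\Gamma_0$. The probabilities of not having decayed are then $e^{-\Gamma_0t}$ for $P^0$ and $(1+\Gamma_0^2t^2)e^{-\Gamma_0t}$ for $\overline P{}^0$. They give $\tau=1/\Gamma_0$ and $\overline\tau=3/\Gamma_0$.

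These examples come from exact unitary theories. Their spectral density $\rho=i(G-G^\dagger)/2\pi\ge0$ satisfies $\int\rho\,dE=1$ and $\sigma_1\rho^*\sigma_1=\rho$. Let $\mathcal H$ be multiplication by $E$ on $L^2(\mathbb R,\mathbb C^2)$, let $|j\rangle$ be the $j$th column of $\rho^{1/2}$, and let $\Theta$ be complex conjugation followed by $\sigma_1$. This theory is CPT invariant and has the propagator $G$.

To make $\mathcal H$ bounded below, keep only $E>E_0$ and replace $\rho$ by $Z^{-1/2}\rho Z^{-1/2}$, where $Z=\int_{E_0}^\infty\rho\,dE$. This preserves CPT. As $E_0\to-\infty$ the new density converges to $\rho$ in $L^2$, so the $T_{ij}$ converge by Plancherel's theorem. The factor 3 is thus optimal also among theories whose energy is bounded below.

\section{$B$ meson asymmetry}
\label{sec:B}

We now return to constant $2\times2$ matrices, in order to include CPT violation and an arbitrary normalization channel. In the Bloch-vector notation \cite{BergerSehgal,KMPP}, write
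\begin{equation}
M=M_0+\tfrac12\Gamma_0\,\vec m\cdot\vec\sigma,\quad
\Gamma=\Gamma_0(1+\vec g\cdot\vec\sigma),\quad
W=1+\vec r\cdot\vec\sigma,\quad
X=\frac{X_0+\vec X\cdot\vec\sigma}{\Gamma_0},
\end{equation}
where $|\vec g|,|\vec r|\le1$. The scale of $W$ is irrelevant, and $s=-X_3/X_0$. Equation (\ref{yield}) implies $i[M,X]-\frac12\{\Gamma,X\}=-W$, whose components are
\begin{equation}
X_0+\vec g\cdot\vec X=1,\qquad \vec X+\vec m\times\vec X=\vec r-X_0\,\vec g .
\label{bloch}
\end{equation}

For the semileptonic normalization $\vec r=0$, and the second equation gives
\begin{equation}
s=\frac{g_3-(\vec m\times\vec g)_3+m_3\,(\vec m\cdot\vec g)}{1+|\vec m|^2}
\label{allorders}
\end{equation}
to all orders in CP and CPT violation. To compare with Ref.~\cite{Yoon}, take equal widths and work to first order. Then $|\vec m|=x\equiv\Delta m/\Gamma_0$, $g_3=2x\im\delta_B$ and $(\vec m\times\vec g)_3=-2x^2\re\epsilon_B$. Hence
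\begin{equation}
s\simeq\frac{2x\im\delta_B+2x^2\re\epsilon_B}{1+x^2},
\end{equation}
which at $x=0.73$ is the shift found there. Without CPT the lifetime ratio has no bound, since $\vec m=0$ gives $s=g_3$.

For the third normalization, assume CPT and take any channel without direct CP violation, $W_{11}=W_{22}$. Then $m_3=g_3=r_3=0$, and rephasing the flavor states brings $\vec m$ to $(m,0,0)$. If $m=0$, Eq.~(\ref{bloch}) gives $s=0$. Otherwise put $k=1/(1+m^2)<1$. We have $|g_1|<1$, since $|g_1|=1$ would leave one state stable. The solution of Eq.~(\ref{bloch}) has
\begin{equation}
X_3=-mk\,(r_2-X_0g_2),\qquad
X_0=\frac{1-g_1r_1-kg_2r_2}{1-g_1^2-kg_2^2},
\end{equation}
so that
\begin{equation}
s=mk\sqrt{1-g_1^2}\;\frac{\eta-\zeta}{1-k\eta\zeta},\qquad
\eta=\frac{r_2\sqrt{1-g_1^2}}{1-g_1r_1},\qquad
\zeta=\frac{g_2}{\sqrt{1-g_1^2}} .
\end{equation}
Here $|\zeta|\le1$ because $|\vec g|\le1$, and $|\eta|\le1$ because $(1-r_1^2)(1-g_1^2)\le(1-g_1r_1)^2$. On this square $(\eta-\zeta)/(1-k\eta\zeta)$ increases with $\eta$ and decreases with $\zeta$, so its modulus is at most $2/(1+k)$. Therefore
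\begin{equation}
|s|\le\frac{2|m|}{2+m^2}\le\frac1{\sqrt2}.
\label{other}
\end{equation}
The value $1/\sqrt2$ is approached for $m=\sqrt2$, $\vec r=(0,1,0)$ and $\vec g\to(0,-1,0)$. Such a channel is allowed as long as $|\vec g|<1$, since $\Gamma$ then exceeds a small multiple of $W$.

For the physical $B^0$ the semileptonic shift lies far inside its bound. With CPT it equals $\chi\,a_{\rm sl}$, where $\chi=(T_{12}+T_{21})/(\tau+\overline\tau)$ is the integrated mixing probability and $a_{\rm sl}=(T_{12}-T_{21})/(T_{12}+T_{21})$. The measured value $|q/p|-1=(1.0\pm0.8)\times10^{-3}$ quoted in Ref.~\cite{KMPP} gives $a_{\rm sl}=(-2.0\pm1.6)\times10^{-3}$. With $\chi\simeq0.19$ we get $s=(-4\pm3)\times10^{-4}$. The Standard Model width difference quoted there, $2.7\times10^{-3}\,{\rm ps}^{-1}$, corresponds to $g\simeq2\times10^{-3}$. By Eq.~(\ref{three}), new physics confined to $M_{12}$ cannot raise $|s|$ above about $10^{-3}$.

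\section{Conclusion}

With mixing, the CPT equality of lifetimes is replaced by an inequality. In the WW description with $d$ complex masses, the mean lifetimes of conjugate states differ by at most the factor $\cot^2(\pi/4d)$. For a neutral meson and its antiparticle the factor is 3, with no approximation to the dynamics.

Under CPT, the optimal bounds on the shift for the three normalizations of Ref.~\cite{Yoon} are $0$, $1/2$ and $1/\sqrt2$. The last assumes the WW approximation and no direct CP violation in the normalizing channel.

Equation (\ref{main}) is optimal at fixed $d$. We have not determined the best constant when one instead fixes the number $n\ge3$ of states and requires the two conjugate states to be orthogonal.

\end{document}
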